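\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\B}{{\cal B}}
\newcommand{\F}{{\cal F}}
\newcommand{\ub}{\bar u}
\newcommand{\bb}{\bar b}
\newcommand{\Rule}[1]{\medskip\noindent{\it #1}\medskip}

\title{Resumming threshold logarithms in the gluon channel of deeply virtual Compton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resum the three leading towers of logarithms, $\alpha_s^n\log^{2n-1-k}(\xi\pm x)/(\xi\pm x)$ with $k=0,1,2$, in the gluon coefficient function of deeply virtual Compton scattering. All-order results were previously available only for the quark channel. The resummed series is obtained in closed form in the $\overline{\rm MS}$ scheme, includes the running of the coupling, and holds for the vector and axial-vector amplitudes. Its leading term is a difference of two Sudakov exponentials, with colour factors $C_A$ and $C_F$, the second being multiplied by a series of Bernoulli numbers. One constant is taken from the known two-loop result, whose seven other logarithmic coefficients are then reproduced. We predict the three highest logarithms of the three-loop gluon coefficient function and of the three-loop quark-gluon mixing kernel.
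\end{abstract}

\section{Introduction}

Deeply virtual Compton scattering (DVCS) is the main source of information on generalized parton distributions (GPDs) \cite{DVCS,reviews}. The precision expected at Jefferson Lab and at the Electron-Ion Collider has motivated a series of higher-order calculations. All leading-twist coefficient functions are known at two loops \cite{BMMS,BJS,JS}. In the flavour non-singlet sector, the coefficient function and the evolution kernel have recently reached three loops \cite{CJS,CJSW}.

The coefficient functions are singular at $x=\pm\xi$, where one of the two partons becomes soft. Altinoluk, Pire, Szymanowski and Wallon \cite{APSW} initiated the resummation of the corresponding double logarithms and proposed a hyperbolic cosine for the quark channel. The two-loop calculation \cite{BMMS} indicated an exponential instead. Schoenleber derived this exponential from a factorization of the coefficient function and extended it to next-to-next-to-leading logarithms \cite{Sch1}, and later treated two virtual photons \cite{Sch2}.

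The gluon channel was left open in Ref.~\cite{APSW} and is not covered by Refs.~\cite{Sch1,Sch2}. Its coefficient function has a pole of the same order as the quark one, and its two-loop correction is large \cite{BJS}. To our knowledge, not even its leading logarithms are known beyond two loops. In this paper we obtain the first three towers to all orders.

The Compton form factor of the process $\gamma^*(q)N\to\gamma(q')N'$, with $q^2=-Q^2$, is
\begin{equation}
{\cal H}=\sum_q\int_{-1}^1\frac{dx}{\xi}\,C_q\,H_q+\int_{-1}^1\frac{dx}{\xi^2}\,C_g\,H_g\,,
\end{equation}
in the normalization of Ref.~\cite{BJS}. Crossing relates the two thresholds, so we consider $x\to\xi$. We use
\begin{equation}
z=\frac{\xi-x}{2\xi}\,,\quad \ell=\log z\,,\quad L=\log\frac{Q^2}{\mu^2}\,,\quad a=\frac{\alpha_s(\mu)}{4\pi}\,,\quad \Delta=C_A-C_F\,,
\end{equation}
together with $\beta_0=\frac{11}3C_A-\frac23n_f$ and $K=(\frac{67}9-2\zeta_2)C_A-\frac{10}9n_f$. Up to terms with no pole at $z=0$,
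\begin{equation}
C_q=\frac{e_q^2}{2z}\,c_q\,,\qquad C_g=\frac{T_F\sum_qe_q^2}{2z}\,c_g\,.
\end{equation}
We drop the charge structures containing $\sum_qe_q$, which start at three loops and vanish for three light flavours. The known orders are
\begin{equation}
c_q=1+aC_F\big[\ell^2+L(2\ell+3)-9\big]+\dots,\qquad c_g=a(\ell+L-2)+a^2c_g^{(2)}+\dots,
\label{oneloop}
\end{equation}
where the expansion of the result of Ref.~\cite{BJS} at small $z$ gives, up to a constant,
\begin{align}
c_g^{(2)}={}&C_F\Big[\tfrac56\ell^3-4\ell^2+(\tfrac{11}2-\zeta_2)\ell+L(2\ell^2-4\ell-2\zeta_2)+L^2(\ell+\tfrac12)\Big]\nonumber\\
&+C_A\Big[\tfrac16\ell^3-\tfrac32\ell^2+\tfrac{15}2\ell+L(\ell^2-4\ell+6+2\zeta_2)+L^2(\ell-1)\Big].
\label{twoloop}
\end{align}
The axial-vector functions of Ref.~\cite{JS}, given in Larin's scheme, have the same expansions (\ref{oneloop}) and (\ref{twoloop}).

We call LL, NLL and NNLL the terms $a^n\ell^{2n-1}$, $a^n\ell^{2n-2}$ and $a^n\ell^{2n-3}$ of $c_g$. Our result for the first of these towers is
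\begin{equation}
c_g^{\rm LL}=\frac{e^{C_Aa\ell(\ell+2L)}-\B_0(2\Delta a\ell^2)\,e^{C_Fa\ell(\ell+2L)}}{2\Delta\,\ell}\,,\qquad
\B_0(s)=\sum_{n\ge0}\frac{B_n}{(n!)^2}\,s^n,
\label{LL}
\end{equation}
where $B_n$ are the Bernoulli numbers, with $B_1=-\frac12$. The NNLL result is Eq.~(\ref{final}).

The two colour factors have a simple origin. A gluon couples to the photons through a quark pair, and the leading logarithms arise when one member of this pair becomes soft. The energetic parton then changes from an octet to a triplet. The same mechanism operates in the off-diagonal channels of deep inelastic scattering (DIS) at large $x$, and we borrow several ideas from that subject. Vogt found the function $\B_0$ there \cite{Vogt}. The single-logarithmic behaviour of physical evolution kernels was observed in Ref.~\cite{SMVV}, and the dependence of unfactorized amplitudes on the dimension was used to reach NNLL accuracy in Ref.~\cite{ASV}. The soft-quark Sudakov factor and its refactorization were studied in Refs.~\cite{MSVZ,B20,B22,BSS}.

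Two obstacles prevent a direct transfer of these results to DVCS. The non-forward kernels are not diagonal in any moment space adapted to the threshold, so they act as non-commuting operators. Moreover, the NNLL resummation of Ref.~\cite{ASV} takes the three-loop mixing kernel as an input, and this kernel is not known for GPDs. We treat the first problem with an operator formulation. We solve the second by computing the required three-loop term.

The derivation rests on the following properties of perturbative QCD, which we use as they are established in the literature:
\begin{itemize}
\item[(A)] collinear factorization, for a real or virtual outgoing photon \cite{fact};
\item[(B)] the expansion by regions \cite{BS}, with the regions identified in Refs.~\cite{Sch1,Sch2}, and the soft-quark factorization of the $\gamma^*q\bar qg$ vertex \cite{B20,B22};
\item[(C)] the linear growth of the diagonal kernels with $\ell$, governed by the cusp anomalous dimension \cite{cusp}.
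\end{itemize}
No ansatz is made for the higher orders.

Sec.~\ref{sec:one} contains the one-loop analysis. Sec.~\ref{sec:hard} evaluates the two- and three-loop terms that have a single collinear loop. In Sec.~\ref{sec:all} we show that these terms and one further constant determine three towers at every order, and we sum them. Sec.~\ref{sec:concl} concludes. The appendices give the renormalization factors, an independent fixed-order evaluation, and a three-loop test of the method in DIS.

\section{One-loop analysis}
\label{sec:one}

\subsection{Evolution near $x=\xi$}

At leading power the evolution couples a momentum fraction $z$ to fractions $z'$ of the same order. In this region a kernel is $1/z$ times a polynomial in $\ell$ whose coefficients depend on $z'/z$. It therefore multiplies $z^\eta$ by a polynomial in $\ell$ whose coefficients are analytic at $\eta=0$. We identify the operator with this multiplier, so that $\eta$ stands for $\partial=\partial/\partial\ell$ written to the right of all other factors.

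The pure-singlet coefficient function has no pole at $z=0$ \cite{Sch1}, and the evolution is triangular:
\begin{equation}
\frac{dc_q}{d\log\mu^2}={\mathbb H}_q\,c_q\,,\qquad \frac{dc_g}{d\log\mu^2}={\mathbb H}_g\,c_g+{\mathbb H}_{qg}\,c_q\,.
\end{equation}
The singular parts of the one-loop diagonal kernels \cite{reviews} are $(z'/z)^n\theta(z-z')/(z-z')$ and its mirror image, with $n=1$ for quarks and $n=2$ for gluons. They are the same in the vector and axial cases. Acting on $z'^{\,\eta-1}$ at small $z$, they give
\begin{equation}
\int_0^1\!dv\,\frac{1-v^{n-1+\eta}}{1-v}+\int_1^{1/z}\!dv\,\frac{1-v^{\eta-1}}{v-1}\;\to\;\psi(n+\eta)+\psi(1-\eta)+2\gamma_E-\ell\,.
\end{equation}
This is multiplied by $2aC_F$ or $2aC_A$, and accompanied by the local term $-3aC_F$ or $-a\beta_0$.

At higher orders, the soft parton sees the energetic one as a Wilson line. The ratio of their momenta enters only through a cusp angle, which is the origin of property (C). The coefficient of $\ell$ is $-C_F\gamma$ or $-C_A\gamma$, with $\gamma=2a(1+Ka+\dots)$.

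To keep track of the towers in $d=4-2\e$ dimensions, we assign a \emph{weight} to each monomial:
\begin{equation}
a:\ 2\,,\qquad \e,\ \eta:\ 1\,,\qquad \ell,\ L:\ -1\,.
\end{equation}
The LL, NLL and NNLL towers of $c_g$ have weights 1, 2 and 3. Up to terms of weight 4,
\begin{equation}
{\mathbb H}_q=-C_F(\gamma\ell+3a)\,,\qquad {\mathbb H}_g=-C_A\gamma\ell+(2C_A-\beta_0)a-2C_Aa\,\partial\,.
\label{H}
\end{equation}
We will not assume anything about the higher orders of ${\mathbb H}_{qg}$.

\subsection{Bare amplitudes with two scales}

Give the outgoing photon a virtuality $q'^2=-rQ^2$, with $r\sim z$. The Born term of $c_q$ becomes $z/(z+r)$, and
\begin{equation}
\int_0^\infty dr\,r^{\eta-1}\frac{z}{z+r}=\Gamma(\eta)\Gamma(1-\eta)\,z^\eta .
\end{equation}
We take the same transform of the bare quark and gluon amplitudes and divide it by $\Gamma(\eta)\Gamma(1-\eta)$. This defines operators $U_q$ and $U_{qg}$. The real photon is recovered at $\eta=0$, that is, by acting on the constant function. By (A), the operators
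\begin{equation}
{\cal C}_q=Z_qU_q\,,\qquad {\cal C}_{qg}=Z_gU_{qg}+Z_{qg}U_q
\label{ren}
\end{equation}
are finite at $\e=0$, where $c_q={\cal C}_q1$ and $c_g={\cal C}_{qg}1$. The operators $Z_q-1$, $Z_g-1$ and $Z_{qg}$ are pure poles and do not depend on $Q$.

The two external partons are on shell and parallel. Loops that are soft, or collinear to them, are therefore scaleless, whatever the parton species \cite{Sch1,Sch2}. The remaining loops are either hard or collinear to the outgoing photon. They carry respectively the factors
\begin{equation}
A_h=a_{\rm bare}\,(Q^2)^{-\e}\,,\qquad A_c=a_{\rm bare}\,(zQ^2)^{-\e}.
\end{equation}
We call \emph{two-scale series} a power series in $A_h$ and $A_c$ whose coefficients depend only on $\e$ and $\eta$. Both $U_q$ and $U_{qg}$ are of this type. Products and inverses of such series are again of this type, because $\partial A_c=-\e A_c$ and $\partial A_h=0$.

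At $A_c=0$, $U_q$ reduces to the bare quark form factor $h(A_h)$ \cite{Sch1}, while $U_{qg}$ vanishes. Indeed, a purely hard graph is Taylor expanded in the momentum of the soft gluon, and a constant gluon field is a pure gauge. The first term of the expansion is thus related by the Ward identity to the $\gamma^*\gamma g$ vertex, which vanishes by colour conservation. The next term is suppressed by a factor $z$.

Let $a(L')$ be the $d$-dimensional running coupling at the scale $\mu^2e^{L'}$, and let $A=a_{\rm bare}(\mu^2e^{L'})^{-\e}$. To our accuracy $a(L')=A/(1-\beta_0A/\e)$. We will need
\begin{align}
\tau&=-\int_{-\infty}^{L'}\!a=-\frac1{\beta_0}\log\Big(1-\frac{\beta_0A}{\e}\Big),\nonumber\\
\sigma&=-\int_{-\infty}^{L'}\!\!\int_{-\infty}\!\gamma=-\frac{2A}{\e^2}-\frac{\beta_0A^2}{2\e^3}-\frac{2\beta_0^2A^3}{9\e^4}-\frac{KA^2}{2\e^2}\,,
\label{sigma}
\end{align}
so that $\sigma'=2\tau+KA^2/\e$. The subscripts $h$ and $c$ refer to $L'=L$ and $L'=L+\ell$, and $\tau_0,\sigma_0'$ are taken at $L'=0$. The running coupling $a_c$ is finite, and so are
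\begin{gather}
\theta=\tau_c-\tau_0=-\int_0^{L+\ell}\!a\,,\qquad T=\tau_h-\tau_c=\int_L^{L+\ell}\!a\,,\nonumber\\
S=\sigma_h-\sigma_c+\ell\sigma_0'=\int_L^{L+\ell}\!dL'\!\int_0^{L'}\!\gamma\,.
\end{gather}
In this notation the first three towers of the quark result \cite{Sch1} read, at $\e=0$,
\begin{equation}
c_q=\exp\big\{C_F[S-3(\theta+T)-9a]\big\}.
\label{cq}
\end{equation}

\subsection{The quark box with a soft gluon}

Consider the terms of $U_{qg}$ with exactly one collinear loop. The virtual photon and the energetic gluon create, at a hard vertex, a colour-octet quark pair moving along $q'$. The pair has momentum fractions $u$ and $\ub=1-u$, and relative transverse momentum $k$. It interacts with the soft gluon and annihilates into the photon.

We use Euclidean transverse Dirac matrices. The hard vertex has only two possible structures, which are related by charge conjugation:
\begin{equation}
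h(A_h)\Big[\frac{R(u)}{u}\,\gamma_i\gamma_\mu-\frac{R(\ub)}{\ub}\,\gamma_\mu\gamma_i\Big].
\label{vertex}
\end{equation}
Here $i$ and $\mu$ label the gluon and photon polarizations, and $R=1$ at tree level. The two terms contribute equally.

The vertex of the outgoing photon is $\gamma_\nu(\gamma\cdot k)/u-(\gamma\cdot k)\gamma_\nu/\ub$. Its trace with $\gamma_i\gamma_\mu$, projected with $\delta_{\mu\nu}/(d-2)$, is proportional to
\begin{equation}
k_i\Big[\frac1u-\frac{\e}{(1-\e)\ub}\Big].
\label{trace}
\end{equation}
The axial amplitude is obtained by antisymmetrizing in $\mu$ and $\nu$ \cite{JS}. The $1/\ub$ term of the trace is then absent.

The soft gluon has no transverse momentum. In light-cone perturbation theory it therefore acts only through a shift of $k$ by its transverse vector potential. The shift occurs both in the photon vertex and in the energy $E=k^2/(u\ub Q^2)$ of the pair. The energy denominators before and after the interaction are $E+z+r$ and $E+r$. Expanding $k_i/(E+r)$ to first order in the shift and averaging over angles, we obtain the transverse integral
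\begin{equation}
\int_0^\infty\frac{dE\,E^{-\e}}{\Gamma(1-\e)}\,\frac{1}{E+z+r}\Big[1-\frac{E}{(1-\e)(E+r)}\Big]
=-\frac{\Gamma(1+\e)}{z}\int_0^z\frac{z'\,dz'}{(z'+r)^{1+\e}}\,.
\end{equation}
The change of variable from $k$ to $E$ supplies a factor $(u\ub)^{1-\e}$. The remaining normalization is independent of $\e$, and we fix it from the coefficient of $L$ in Eq.~(\ref{oneloop}). Taking the transform in $r$ gives our first rule:

\Rule{(i) To all orders in $A_h$, the part of $U_{qg}$ linear in $A_c$ is $A_c\,h\,G\,\rho$, where}
\begin{gather}
G=\int_0^1du\,(u\ub)^{-\e}\Big[\frac{\ub}{u}-\frac{\e}{1-\e}\Big]R(u)\,,\label{G}\\
\rho=\frac{e^{\e\gamma_E}\,\Gamma(1+\e-\eta)}{(1+\eta-\e)\,\Gamma(1-\eta)}=1+(\e-\eta)+(\e-\eta)^2+\zeta_2\Big(\frac{\e^2}2-\e\eta\Big)+\dots\label{rho}
\end{gather}
In the axial case the term $\e/(1-\e)$ is omitted.

For $R=1$,
\begin{equation}
G=-\frac1\e-1-n_0\e+\dots,\qquad n_0=3-\zeta_2\ \ \text{(vector)}\,,\quad n_0=2-\zeta_2\ \ \text{(axial)}\,.
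\end{equation}
The finite part of $A_cG\rho$ at $\eta=0$ is $a(\ell+L-2)$, as in Eq.~(\ref{oneloop}). The pole comes from $u\to0$, where the quark is soft.

\section{Two- and three-loop terms with one collinear loop}
\label{sec:hard}

We now evaluate $G$ with up to two hard loops.

\subsection{The hard vertex}

At fixed $u$ we only need the leading infrared poles of the vertex (\ref{vertex}). They follow from the one-loop anomalous dimension of the corresponding operator \cite{BGSW,B22}, which has three contributions. Each of the two quark-gluon dipoles gives a double pole with colour factor $C_A/2$. The two quark legs give $-3C_F/\e$. Finally, the collinear pair interacts through the non-singlet kernel, with colour factor $C_F-C_A/2$. Without its self-energy part, this kernel multiplies $1/u$ by $-2\log u$. Altogether,
\begin{equation}
hR=1-A_h\Big[C_A\frac{u^{-\e}+\ub^{-\e}}{\e^2}+\frac{3C_F+(2C_F-C_A)\log u}{\e}+O(\e^0)\Big]+\dots
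\end{equation}
The poles of $h$ are $-A_hC_F(2/\e^2+3/\e)$. The renormalization group exponentiates the double pole into the function $\sigma$, so that up to terms of weight 2
\begin{equation}
R(u)=e^{\Delta\sigma_h}\big[1+\tau_h\,(2\Delta\log u+C_A\log\ub)\big].
\label{R}
\end{equation}

The region $u\to0$ produces an additional pole, and there we need one more weight. In this limit the vertex factorizes \cite{B20,B22}:
\begin{equation}
R(u)=D(A_hu^{-\e})+O(u^{1-k\e})\,,
\label{refac}
\end{equation}
where $k$ runs over integers up to the loop order. There is no corresponding singularity at $u\to1$. The function $D$ is the radiative jet function with an external gluon, computed at two loops in Ref.~\cite{LNSW}. The three highest terms in $1/\e$ at each order, given in Eqs.~(2.3) and (2.6) of that paper, are reproduced by
\begin{equation}
D(A)=e^{\Delta\sigma}\big[1+(1+\zeta_2)\Delta A\big].
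\label{D}
\end{equation}

\subsection{Integration over the quark momentum fraction}

Following Refs.~\cite{LN,B22}, we subtract the endpoint term:
\begin{equation}
G=\int_0^1\frac{du}{u^{1+\e}}\,D(A_hu^{-\e})+N\,.
\end{equation}
By Eq.~(\ref{refac}), the integral defining $N$ converges and can be expanded in $\e$ under the integral sign. Eq.~(\ref{R}) then gives, up to terms of weight 2,
\begin{gather}
N=e^{\Delta\sigma_h}\big[-1-n_0\e+n_1\tau_h\big],\nonumber\\
n_1=\int_0^1du\Big[-2\Delta\log u+C_A\frac{\ub}{u}\log\ub\Big]=2\Delta+(1-\zeta_2)C_A\,.
\end{gather}

With the variable $L'=L+\log u$, the endpoint term of $A_cG$ is $\int_{-\infty}^L dL'\,A_cD(A_h)$. Hence
\begin{equation}
\partial_L(A_cG)=A_c\big[D(A_h)+(\partial_L-\e)N\big].
\end{equation}
The operator $\partial_L-\e$ raises the weight by one, which is why the lower accuracy of $N$ is sufficient. Using $\sigma'=2\tau$ and $A=\e\tau=-\tau'$, valid up to weight 3, we arrive at the second rule:

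\Rule{(ii) With up to two hard loops, and up to relative weight 3, $\partial_L(A_cG)=A_c\,e^{\Delta\sigma_h}\,\varphi(\tau_h)$, where}
\begin{equation}
\varphi(\tau)=1+\big[(1+\zeta_2)\Delta-n_1\big]\e\tau+(\e-2\Delta\tau)(1+n_0\e-n_1\tau)\,.
\label{phi}
\end{equation}
Here and below, ``up to weight $k$'' means that terms of weight $k$ and higher are neglected. The coefficient of $\tau^2$ in Eq.~(\ref{phi}) is the three-loop information announced in the introduction.

\section{All-loop analysis}
\label{sec:all}

\subsection{Removing the mixing}

Eq.~(\ref{ren}) implies
\begin{equation}
{\cal C}_{qg}\,{\cal C}_q^{-1}=Z_g\,U_{qg}U_q^{-1}Z_q^{-1}+Z_{qg}Z_q^{-1}.
\label{ratio}
\end{equation}
The left side is finite. The last term, which contains the unknown mixing kernel, is a pure pole and is independent of $L$. Differentiating in $L$ removes it, so that
\begin{equation}
\F=Z_g\,F\,Z_q^{-1}\,,\qquad F=\partial_L\big(U_{qg}U_q^{-1}\big)
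\end{equation}
is a finite operator. Every term of $U_{qg}U_q^{-1}$ contains a positive power of $e^{-\e L}$, so there is no integration constant when we integrate back from $L=-\infty$ with $\e<0$. Taking the coefficient of $\e^0$ in Eq.~(\ref{ratio}) gives the third rule:

\Rule{(iii) To all orders and to any logarithmic accuracy,}
\begin{equation}
c_g={\cal M}\,c_q\,,\qquad {\cal M}=[\e^0]\int_{-\infty}^LdL'\,\F(L')\,.
\label{master}
\end{equation}
The simple pole of the same integral is minus the simple pole of $Z_{qg}$. The usual relation between a kernel and its renormalization factor then gives
\begin{equation}
{\mathbb H}_{qg}=a\frac{\partial}{\partial a}\,[\e^{-1}]\int_{-\infty}^LdL'\,\F(L')\,.
\label{Hqg}
\end{equation}

\subsection{Beyond the three-loop order}

We next separate the double logarithms of $\F$. Define the two-scale series
\begin{align}
V_q&=e^{C_F(\sigma_h-\sigma_c-3\tau_c)},\nonumber\\
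V_g&=\big(1-2C_A\tau_c\,\partial-2C_A^2\tau_c^2\big)\,e^{C_A(\sigma_h-\sigma_c)+(2C_A-\beta_0)\tau_c}.
\label{V}
\end{align}
App.~\ref{app:Z} shows that, up to weight 3,
\begin{equation}
Z_qV_q=e^{C_F(S-3\theta)},\qquad Z_gV_g=e^{C_AS+(2C_A-\beta_0)\theta}\big(1-2C_A\theta\,\partial+2C_A^2\theta^2\big).
\label{ZV}
\end{equation}
Both products are finite and invertible to this accuracy. We write
\begin{equation}
\F=(Z_gV_g)\,P\,(Z_qV_q)^{-1},\qquad P=V_g^{-1}FV_q\,.
\end{equation}
The operator $P$ is a two-scale series divisible by $A_c$. Since $T=(A_h-A_c)/\e+\dots$ and $a_c=A_c+\dots$, it has a unique expansion
\begin{equation}
P=a_c\sum_{i,k\ge0}p_{ik}(\e,\eta)\,T^i\,a_c^k\,.
\label{P}
\end{equation}

We claim that the terms of Eq.~(\ref{P}) of weight at most 4 contain no pole in $\e$. Suppose the contrary. Let $n=i+k+1$ be the lowest order at which such a pole occurs, and let $\e^{-j}$ be the highest such pole at this order. Because $T=a\ell+\dots$ and $a_c=a+\dots$, the order $a^n$ of $P$ then contains
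\[
a^n\e^{-j}\sum_i p_i(\eta)\,\ell^i\,,
\]
with at least one non-zero monomial of weight at most 4. Different values of $i$ give different powers of $\ell$ and cannot cancel each other.

The lower orders of $P$ cannot cancel this pole either. Their terms of weight at most 4 are finite by the choice of $n$. In particular, all their terms have weight at least 2, the weight of $a_c$. The corrections to Eq.~(\ref{ZV}) have weight at least 3 and start at order $a$, so they contribute at order $a^n$ only with weight at least 5. The pole would thus survive in $\F$, which is a contradiction.

As $T$ has weight 1 and $a_c$ has weight 2, we obtain the fourth rule:

\Rule{(iv) The NNLL accuracy requires only $p_{00}$ to second order in $\e$ and $\eta$, $p_{10}$ to first order, and the two numbers $p_{20}(0,0)$ and $p_{01}(0,0)$. No further information from three or more loops enters.}

The coefficients $p_{i0}$ are read off from the part of $P$ linear in $A_c$. There $T\to\tau_h$, $U_q\to h$, $V_q\to e^{C_F\sigma_h}$ and $V_g\to e^{C_A\sigma_h}$. Rules (i) and (ii) therefore give
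\begin{equation}
P=a_c\big[\varphi(T)\,\rho+(\varkappa-C_F)\,a_c\big],
\end{equation}
with a single undetermined constant $\varkappa$.

It remains to move the derivatives to the right. We use $\partial S=-2\theta$ and $\partial\theta=-a_c$. We also have $a_ce^{-\beta_0\theta}=a\lambda w$, where
\begin{equation}
\lambda=e^{-\e L},\qquad w=e^{-\e\ell}.
\end{equation}
Let $X=\eta-\e+2C_F\theta$. Commuting through $(Z_qV_q)^{-1}$ replaces $\partial-\e$ by $X-3C_Fa_c$, and $(\partial-\e)^2$ by $X^2-2C_Fa_c$. Hence
\begin{align}
\F=a\lambda w\,e^{\Delta S+(2C_A+3C_F)\theta}\Big\{&\varphi(T)(1-X+X^2)-\zeta_2\e\big(X+\tfrac\e2\big)\nonumber\\
&-2C_A\theta X+2C_A^2\theta^2+\varkappa a_c\Big\}.
\end{align}

The constant $n_0$ appears in $\F$ only through the term $-n_0\,\e\,\partial_L(a\lambda w\,e^{\Delta S})$. Its integral is finite and vanishes at $\e=0$. The vector and axial cases thus lead to the same equations, and we use the vector value of $n_0$ from now on. With $b=2C_A+C_F$, sorting by weight gives
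\begin{equation}
\F=a\lambda w\,e^{\Delta S}\,(1+\Pi_1+\Pi_2)\,,
\label{F}
\end{equation}
where
\begin{align}
\Pi_1={}&2\e-2\Delta T+b\,\theta-\eta\,,\nonumber\\
\Pi_2={}&\big(\tfrac12b^2+2\Delta^2\big)\theta^2-2\Delta b\,\theta T+2\Delta n_1T^2+\varkappa a_c+\big(5-\tfrac12\zeta_2\big)\e^2\nonumber\\
&+(6C_A-2\zeta_2C_F)\,\e\theta-\big[2n_1+(7-3\zeta_2)\Delta\big]\e T\nonumber\\
&+\big[2\Delta T-(b+2\Delta)\theta-(3+\zeta_2)\e\big]\eta+\eta^2 .
\label{Pi}
\end{align}

\subsection{Comparison with the two-loop result}

Write ${\cal M}=\sum_na^n{\cal M}_n$. At $L=0$, the integrals of App.~\ref{app:int} give
\begin{align}
{\cal M}_1={}&\ell-2+(3+\zeta_2-\ell)\,\partial+\ell\,\partial^2,\nonumber\\
{\cal M}_2={}&\tfrac16\Delta\ell^3(1-\partial+\partial^2)-\tfrac32C_A\ell^2+\tfrac12\big[b+(2-\zeta_2)\Delta\big]\ell^2\partial\nonumber\\
&+\big[\varkappa+(\tfrac12-\zeta_2)\Delta+(1-\zeta_2)C_A\big]\ell\,.
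\label{M12}
\end{align}
The dependence on $L$ follows from $\partial_Lc_g=\F c_q+{\cal M}\,\partial_Lc_q$ at $\e=0$. At order $a^2$, the coefficient of $L$ is
\begin{equation}
C_A(\ell^2-4\ell)+C_F(2\ell^2-4\ell-7+2\zeta_2)+\varkappa\,,
\end{equation}
and that of $L^2$ is $(C_A+C_F)\ell-C_A+\frac12C_F$. These agree with Eq.~(\ref{twoloop}) if
\begin{equation}
\varkappa=(6+2\zeta_2)C_A+(7-4\zeta_2)C_F\,.
\end{equation}
This value holds for both the vector and the axial amplitude.

Nothing is left to adjust. At $L=0$ we find
\begin{align}
{\cal M}_2\,1+{\cal M}_1\,C_F(\ell^2-9)={}&\tfrac16(C_A+5C_F)\ell^3-\big(\tfrac32C_A+4C_F\big)\ell^2\nonumber\\
&+\big[\tfrac{15}2C_A+(\tfrac{11}2-\zeta_2)C_F\big]\ell\,,
\end{align}
in agreement with Eq.~(\ref{twoloop}). The last coefficient tests the number $n_1$, which also determines the three-loop term $p_{20}$.

\subsection{Computation of the scale integral}

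We set $L=0$ and introduce
\begin{equation}
s=2\Delta a\ell^2,\qquad \delta=\frac1{2\Delta\ell}\,,\qquad y=\e\ell\,,\qquad g=\frac sy\,.
\end{equation}
Then $a=2\Delta s\delta^2$ and $\e=2\Delta y\delta$, so the powers of $\delta$ count the weight.

When acting on the function (\ref{cq}), $\eta$ becomes $2C_FT_0$, with $T_0=a\ell-\frac12\beta_0a^2\ell^2$, and $\eta^2$ becomes $(2C_FT_0)^2+2C_Fa$. After extracting the factor $c_q\,e^{-2C_FT_0}$, we may set $\eta=0$ in Eq.~(\ref{Pi}), provided we add to $\Pi_2$ the terms
\begin{equation}
2C_Fa+2C_F^2a^2\ell^2-2C_Fa\ell\,\big[2\Delta\theta+(1+\zeta_2)\e\big].
\end{equation}

At each weight, the integrand of Eq.~(\ref{master}) is a polynomial in $\lambda$ times the exponential of a linear function of $\lambda$. It has a unique primitive of the same form. We evaluate this primitive at each limit by choosing a variable $v$ in which the exponential is $e^{-v}$, and replacing $v^n$ by $n!$.

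Consider first the upper limit. In the variable $a(\lambda-1)/\e$ the integrand is regular at $\e=0$, and the slope of its exponent does not vanish. We may thus set $\e=0$ before integrating. With $aL'=-\delta v$, we have $a_c=2\Delta s\delta^2$ and
\begin{align}
\Delta S={}&\tfrac12s-v-\tfrac16\delta\beta_0(s^2-3sv+3v^2)\nonumber\\
&+\delta^2\big[\tfrac1{12}\beta_0^2(s^3-4s^2v+6sv^2-4v^3)+K\Delta s(s-2v)\big],\nonumber\\
\theta={}&\delta(v-s)+\tfrac12\delta^2\beta_0(v-s)^2,\qquad T=\delta s-\tfrac12\delta^2\beta_0s(s-2v)\,.
\end{align}
This gives the terms proportional to $e^{s/2}$ in Eqs.~(\ref{G0})--(\ref{G2}) below.

At the lower limit we put $A_c=\e\delta\,mv$, where
\begin{equation}
m=\frac{y}{e^y-1}\,,\qquad \bar m=m+\frac y2\,.
\end{equation}
Then $A_c\,dL'=-\delta\,m\,dv$ and $a_c=2\Delta\delta^2ymv$. From Eq.~(\ref{sigma}),
\begin{align}
\log\frac{a\lambda w\,e^{\Delta S}}{A_c}={}&g-v+\delta\beta_0\big[g-\tfrac12(g^2+\bar mv^2)\big]+\delta^2K\Delta\,(sg-y\bar mv^2)\nonumber\\
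&+\delta^2\beta_0^2\big[\tfrac13g^3-\tfrac12g^2-(\tfrac13\bar m^2+\tfrac1{36}y^2)v^3\big],\nonumber\\
\theta={}&\delta(mv-g)+\tfrac12\delta^2\beta_0(m^2v^2+g^2)\,,\nonumber\\
T={}&\delta yv+\delta^2\beta_0y\bar mv^2 .
\end{align}
The lower limit therefore contributes $-\delta\,m\,e^g(1+\delta W_1+\delta^2W_2)$, with
\begin{align}
W_1={}&\bb(m-g)-\tfrac12\beta_0g^2+\nu y\,,\nonumber\\
W_2={}&\tfrac18\beta_0^2g^4+\beta_0(\tfrac13\beta_0+\tfrac12\bb)g^3+\tfrac12b\bb\,g^2+K\Delta sg-(\tfrac12\beta_0g^2+\bb g)(\bb m+\nu y)\nonumber\\
&+e_0m^2+k_1ym+k_2y^2+4\Delta C_Fs(1+\zeta_2-\zeta_2y)\nonumber\\
&+2(\Delta g+C_Fs)(\Delta g+C_Fs-2\Delta m-2\Delta y)\,.
\end{align}
The constants are
\begin{gather}
\bb=b-\beta_0\,,\qquad \nu=2\Delta-\tfrac12\beta_0\,,\qquad e_0=\bb^2+4\Delta^2,\nonumber\\
k_1=\beta_0^2-\tfrac32b\beta_0+2\Delta\big[(8+2\zeta_2)C_A+(5-6\zeta_2)C_F-\beta_0-K\big],\nonumber\\
k_2=\tfrac1{12}\beta_0^2-\Delta(\beta_0+K)+(6+4\zeta_2)\Delta^2 .
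\label{const1}
\end{gather}

We need the coefficient of $y^0$ at fixed $s$. Write $\langle f\rangle=[y^0]\,(f\,m\,e^g)$. Since $m$ generates the Bernoulli numbers,
\begin{equation}
\langle y^k\rangle=s^k\B_k(s)\,,\qquad \B_k(s)=\sum_{n\ge\max(0,-k)}\frac{B_n\,s^n}{n!\,(n+k)!}\,,
\end{equation}
for every integer $k$. These are the functions used for DIS in Refs.~\cite{Vogt,ASV}. Higher powers of $m$ are removed with $y\partial_ym=m(1-y-m)$ and the identity $[y^0]\,y\partial_y(\cdots)=0$. This gives
\begin{gather}
\langle m\rangle=\langle1-y-g\rangle\,,\qquad \langle ym\rangle=\langle2y-y^2-s\rangle\,,\nonumber\\
\langle gm\rangle=-\langle s+g^2\rangle\,,\qquad \langle g^2m\rangle=-\langle sg+g^2+g^3\rangle\,,\nonumber\\
\langle m^2\rangle=\langle1-3y+y^2-g+\tfrac32s+\tfrac12g^2\rangle\,.
\end{gather}

\subsection{The resummed formula}

Adding the two limits, we obtain our main result. For $\mu=Q$ and $b=2C_A+C_F$, the vector and axial-vector gluon coefficient functions are given to NNLL accuracy by
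\begin{equation}
\boxed{\;c_g=e^{C_F{\cal E}}\left[\frac{G_0(s)}{2\Delta\ell}+\frac{G_1(s)}{(2\Delta\ell)^2}+\frac{G_2(s)}{(2\Delta\ell)^3}\right],\qquad s=2\Delta a\ell^2,\;}
\label{final}
\end{equation}
where
\begin{equation}
{\cal E}=a(\ell^2-2\ell-9)+a^2\big[(K+\beta_0)\ell^2-\tfrac13\beta_0\ell^3\big]+\tfrac16\beta_0^2a^3\ell^4
\end{equation}
and
\begin{align}
G_0={}&e^{s/2}-\B_0\,,\label{G0}\\
G_1={}&e^{s/2}\big[\bb-(b+\nu)s-\tfrac16\beta_0s^2\big]+\tfrac12\beta_0\B_{-2}+\bb\,(2\B_{-1}-\B_0)+(\bb-\nu)s\B_1\,,\label{G1}\\
G_2={}&e^{s/2}\big[e_0+e_1s+e_2s^2+\tfrac16\beta_0(b+2\Delta)s^3+\tfrac1{72}\beta_0^2s^4\big]\nonumber\\
&-\tfrac18\beta_0^2\B_{-4}-\beta_0(\bb+\tfrac13\beta_0)\B_{-3}-(\beta_0\bb+2e_0)\B_{-2}\nonumber\\
&+(e_0-f_1s)\B_{-1}-(e_0+f_0s+2C_F^2s^2)\B_0\nonumber\\
&-(2k_1-3e_0-4\zeta_2\Delta C_Fs)\,s\B_1-(e_0-k_1+k_2)\,s^2\B_2\,.\label{G2}
\end{align}
Besides the constants of Eq.~(\ref{const1}), we have used
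\begin{align}
e_1&=2\Delta\big[(2+2\zeta_2)C_A+(8-4\zeta_2)C_F-K\big]-b\bb-\tfrac12\beta_0^2\,,\nonumber\\
e_2&=\tfrac12b^2+2C_A^2+\Delta(2b+2n_1+K)-\tfrac16b\beta_0+\tfrac1{12}\beta_0^2\,,\nonumber\\
f_0&=\bb^2+\tfrac32e_0-\bb\nu-k_1+4\zeta_2\Delta C_F\,,\nonumber\\
f_1&=\Delta(K+8C_F)+\tfrac12\beta_0(\bb-\nu)\,.
\end{align}
The negative powers of $\ell$ in Eq.~(\ref{final}) are only apparent: $G_0$ and $G_1$ start at order $s$, and $G_2$ at order $s^2$.

For $\mu\neq Q$, one adds to ${\cal M}$ the elementary integral $\int_0^LdL'\,\F$, taken at $\e=0$. At LL accuracy this gives Eq.~(\ref{LL}). Writing $\B_0(s)=\langle1\rangle$ as a contour integral over $|y|=\pi$ shows that $|\B_0(s)|\le{\rm const}\times e^{|s|/\pi}$. The first exponential in Eq.~(\ref{LL}) therefore dominates at large positive $s$. In the LL series, the gluon coefficient function is thus more singular than the quark one.

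The expansion of Eq.~(\ref{final}) reproduces the one- and two-loop results. At three loops it predicts
\begin{align}
c_g^{(3)}={}&\frac{C_A^2+5C_F^2}{12}\,\ell^5-\Big[\frac{22C_A^2+13C_AC_F+73C_F^2}{24}+\frac{\beta_0(7C_A+17C_F)}{72}\Big]\ell^4\nonumber\\
&+\Big[\Big(\frac{127}{18}-\frac{4\zeta_2}9\Big)C_A^2+\Big(\frac{19}6-\frac{11\zeta_2}9\Big)C_AC_F+\Big(\frac{203}{18}+\frac{2\zeta_2}3\Big)C_F^2\nonumber\\
&\qquad+\frac{K(2C_A+7C_F)}9+\frac{13\beta_0(C_A+2C_F)}{18}\Big]\ell^3+O(\ell^2)\,.
\label{three}
\end{align}
App.~\ref{app:int} obtains the same expression directly from Eq.~(\ref{F}).

Eq.~(\ref{Hqg}) resums the mixing kernel at the same time. Its leading tower is ${\mathbb H}_{qg}1=-a\B_0(s)$, and through three loops
\begin{align}
{\mathbb H}_{qg}1={}&-a+a^2\big[\Delta(\ell^2-2\ell-2\zeta_2)-7C_F\big]+a^3\Delta\Big\{-\tfrac16\Delta\ell^4+(\Delta-\tfrac16\bb)\ell^3\nonumber\\
&+\big[K-\tfrac12\beta_0-C_A+(\tfrac{19}2-\zeta_2)C_F\big]\ell^2+O(\ell)\Big\}.
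\label{Hthree}
\end{align}

Finally, the resummation can be matched to the two-loop coefficient function. Let $c_g^{>}$ be Eq.~(\ref{final}) with its orders $a$ and $a^2$ subtracted. Then
\begin{equation}
C_g^{\rm res}=C_g^{\rm NNLO}+T_F\sum_qe_q^2\Big[\frac{c_g^{>}}{2z}\pm(x\to-x)\Big],
\end{equation}
with the upper sign for the vector amplitude and the lower sign for the axial one. The physical region is reached by $z\to z-i0$.

\section{Conclusions}
\label{sec:concl}

We have extended the threshold resummation of DVCS from the quark channel to the gluon channel. Together with Ref.~\cite{Sch1}, Eq.~(\ref{final}) gives the three leading towers at $x=\pm\xi$ for both quark and gluon GPDs, in the vector and axial-vector amplitudes. The derivation reduces the problem to an operator $P$ that is free of double logarithms, and computes the few coefficients of $P$ that are needed. Eqs.~(\ref{three}) and (\ref{Hthree}) can serve as checks of future three-loop singlet calculations.

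Our accuracy refers to towers of the coefficient function, which is the appropriate counting for $a\ell^2\sim1$. The quark result of Ref.~\cite{Sch1} is organized in the exponent and also addresses $a\ell\sim1$. We have not obtained the analogous form for gluons, although Eq.~(\ref{master}) holds in that regime too. A fourth tower would require, among other inputs, the three-loop coefficient $p_{11}$, which involves two collinear loops.

The pure-singlet and gluon transversity functions are not treated here. We have also made no estimate of the numerical effect on Compton form factors, which depends on the GPD model.

\appendix
\section{Appendices}

\subsection{The diagonal renormalization factors}
\label{app:Z}

The equations $dZ_i/d\log\mu^2={\mathbb H}_iZ_i$, with the kernels (\ref{H}), are solved up to weight 3 by
\begin{align}
Z_q&=e^{C_F(\ell\sigma_0'+3\tau_0)},\nonumber\\
Z_g&=e^{C_A\ell\sigma_0'-(2C_A-\beta_0)\tau_0}\big(1+2C_A\tau_0\,\partial+2C_A^2\tau_0^2\big).
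\end{align}
To verify this, use $\tau'=-a$ and $\sigma''=-\gamma$, and note that moving $\partial$ through the exponential in $Z_g$ shifts it by $2C_A\tau_0$. The neglected terms of ${\mathbb H}_i$ have weight at least 4, and the integration over $\log\mu^2$ lowers the weight by one.

The first of Eqs.~(\ref{ZV}) is then immediate. For the second, the brackets in $Z_g$ and $V_g$ combine into
\[
1-2C_A\theta\,\partial+2C_A^2(\tau_0^2-\tau_c^2)\,.
\]
Moving $\partial$ through the exponential in $V_g$ shifts it by $-2C_A\tau_c$. The terms without a derivative then add up to $2C_A^2(\tau_0^2-\tau_c^2+2\theta\tau_c)=2C_A^2\theta^2$, as claimed.

\subsection{Fixed-order integrals}
\label{app:int}

Let $\upsilon=\log w=-\e\ell$, and define
\begin{gather}
\hat S=\lambda(w-1)-\upsilon\,,\qquad \hat\theta=\lambda w-1\,,\qquad \hat T=\lambda(1-w)\,,\nonumber\\
\hat S_K=\tfrac12\lambda^2(w^2-1)-\upsilon\,,\qquad \hat S_1=\hat S_K-2\hat S\,,\qquad \hat T_1=(\lambda-1)^2-\hat\theta^2 .
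\end{gather}
Through order $a^2$,
\begin{equation}
S=\frac{2a\hat S}{\e^2}+\frac{a^2\beta_0\hat S_1}{\e^3}+\frac{a^2K\hat S_K}{\e^2}\,,\quad
\theta=\frac{a\hat\theta}\e+\frac{a^2\beta_0\hat\theta^2}{2\e^2}\,,\quad
T=\frac{a\hat T}\e+\frac{a^2\beta_0\hat T_1}{2\e^2}\,.
\end{equation}
All integrals take the form
\begin{equation}
\int_{-\infty}^0dL'\,\lambda w\,f=-\frac1\e\,J[f]\,,\qquad J[f]=w\int_0^1d\lambda\,f\,.
\end{equation}
Eq.~(\ref{M12}) follows from $J[1]=w$ and
\begin{equation}
J[\lambda w]=\frac{w^2}2\,,\quad J[\hat\theta]=\frac{w^2}2-w\,,\quad J[\hat T]=\frac{w-w^2}2\,,\quad J[\hat S]=\frac{w^2-w}2-\upsilon w\,.
\end{equation}

At three loops we need the following Taylor coefficients of $J[f]$:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccccccc}
$f$&$\hat S^2$&$\hat S\hat\theta$&$\hat S\hat T$&$\hat S\lambda w$&$\hat S_1$&$\hat S_K$&$\hat\theta^2$&$\hat T_1$&$\hat\theta\hat T$&$\hat T^2$\\\hline
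$\upsilon^2$&$\frac13$&$\frac1{12}$&$\frac16$&$-\frac16$&$\frac16$&$-\frac13$&$0$&$\frac16$&$-\frac1{12}$&$\frac13$\\
$\upsilon^3$&$\frac16$&$-\frac1{36}$&$\frac1{12}$&$\frac1{18}$&$\frac1{18}$&$\frac29$&$\frac13$&$-\frac5{18}$&$-\frac{17}{36}$&$\frac23$\\
$\upsilon^4$&$\frac1{36}$&$\frac{13}{144}$&$-\frac19$&&$\frac7{72}$&&&&&\\
$\upsilon^5$&$\frac1{24}$&&&&&&&&&
\end{tabular}
\end{center}
Blank entries are not needed. Inserting these values in Eq.~(\ref{F}) gives
\begin{align}
{\cal M}_3\,1={}&\tfrac1{12}\Delta^2\ell^5-\tfrac1{72}\Delta(13b+40\Delta+7\beta_0)\ell^4+\Big\{\tfrac16b^2+\tfrac1{18}\beta_0(3b+7\Delta)\nonumber\\
&+\Delta\big[\tfrac29K+(\tfrac{115}{18}-\tfrac49\zeta_2)C_A-(\tfrac{13}9+\tfrac23\zeta_2)C_F\big]\Big\}\ell^3 .
\end{align}
From Eq.~(\ref{cq}), the coefficients of $c_q$ at $L=0$ are, to our accuracy,
\[
c_q^{(1)}=C_F(\ell^2-9)\,,\qquad c_q^{(2)}=C_F^2(\tfrac12\ell^4-9\ell^2)+C_F(K\ell^2-\tfrac13\beta_0\ell^3)\,.
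\]
The sum ${\cal M}_31+{\cal M}_2c_q^{(1)}+{\cal M}_1c_q^{(2)}$ equals Eq.~(\ref{three}). The simple poles of the same integrals give Eq.~(\ref{Hthree}).

\subsection{A three-loop test in inclusive scattering}

The way we obtain three-loop information can be tested in DIS, where the answer is known. We work with Mellin moments $N$ and put $\ell=-\log(Ne^{\gamma_E})$. All operators then commute and $\rho=1$. The hard vertex appears squared, so $D$ is replaced by $D^2$ and the cusp terms are doubled. The local terms of the diagonal kernels are $-3aC_F$ and $-a\beta_0$.

Up to total $L$-derivatives of finite terms, which produce no pole, the arguments of Secs.~\ref{sec:hard} and \ref{sec:all} give
\begin{equation}
\F=a\lambda w\,e^{2\Delta S+3C_F\theta}\big[1+2(1+\zeta_2)\Delta\,\e T+\varkappa'a_c\big].
\end{equation}
Eq.~(\ref{Hqg}) and the table above then yield the splitting function
\begin{align}
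\frac{NP_{qg}}{2n_f}={}&a+a^2(\varkappa'-2\Delta\ell^2)+a^3\Delta\Big\{\tfrac23\Delta\ell^4+(C_F-\tfrac13\beta_0)\ell^3\nonumber\\
&+2\big[2(1+\zeta_2)\Delta-K-\varkappa'\big]\ell^2+O(\ell)\Big\}.
\end{align}
The two-loop splitting function fixes $\varkappa'=2C_A+(5-2\zeta_2)C_F$. The Mellin transform of $\log^4(1-x)$ is $(\ell^4+6\zeta_2\ell^2+\dots)/N$. The three-loop coefficients of $\log^4(1-x)$, $\log^3(1-x)$ and $\log^2(1-x)$ are therefore
\begin{gather}
\tfrac43n_f\Delta^2,\qquad 2n_f\Delta(C_F-\tfrac13\beta_0)\,,\nonumber\\
n_f\Delta\Big[\big(8\zeta_2-\tfrac{268}9\big)C_A+(8\zeta_2-28)C_F+\tfrac{40}9n_f\Big].
\end{gather}
They agree with the diagrammatic calculation of Ref.~\cite{VMV}.

\end{document}
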